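\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,enumerate}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\NULL}{\textsc{null}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\intr}{int}

\title{``Rarely Guilty'': Stochastic Momentum Attains the Convex Rate\\ on Every Tame Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stochastic minimization of Lipschitz functions that need be neither convex nor smooth, but are tame (definable in an o-minimal structure), as the training losses of standard neural networks are. We give a restarted momentum method that finds a $(\delta,\epsilon)$-Goldstein stationary point of any such function with $\epsilon^{-2}\,\mathrm{polylog}(1/\delta\epsilon)$ stochastic gradients. Up to logarithms, this is the optimal rate for \emph{convex} functions of one variable. General Lipschitz functions require $\delta^{-1}\epsilon^{-3}$ queries. Each run of momentum either makes progress or leaves a bounded number of points that prove the function ``guilty'' of having no slowly turning descent direction, and we show that a tame function can obstruct the method in this way only polylogarithmically often. The method knows nothing about the structure of the function. The constant in the bound is uniform over definable families, but it and the power of the logarithm depend on the dimension.
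\end{abstract}

\section{Introduction}

\citet{CDHS} showed that momentum accelerates gradient descent without convexity. They run Nesterov's method as if the objective were convex, and when it stalls they extract a proof of non-convexity and use it to descend. Their rates, $\epsilon^{-7/4}$ and $\epsilon^{-5/3}$, are now known to be optimal up to logarithms \citep{Zhou,ZhangWu}. The worst case is also understood for noisy gradients. Making the gradient of a smooth function smaller than $\epsilon$ takes $\epsilon^{-4}$ samples, and at least $\epsilon^{-3}$ under higher-order smoothness \citep{Arj23,Arj20}. Without smoothness, the optimal rate is $\delta^{-1}\epsilon^{-3}$ \citep{CMO}. For convex functions, $\widetilde O(\epsilon^{-2})$ samples suffice \citep{DD,Foster}.

These bounds leave open whether non-convexity slows the methods down on the models that motivate the theory. When \citet{CDHS} trained a neural network, their method never detected non-convexity, and they singled this out for further study. The known hard instances are chains that grow longer as $\epsilon$ shrinks, whereas a given model is described by one finite formula. We show that this difference alone restores the convex rate, even with noisy gradients and non-smooth objectives.

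\subsection{Problem setting}

We minimize a $G$-Lipschitz function $f:\R^d\to\R$ from a point $p_0$ with $f(p_0)-\inf f\le\Delta$. For almost every $y$, a query at $y$ returns a random vector $g$ that satisfies, conditionally on the past,
\[
\E g=\nabla f(y),\qquad \E\norm{g}^2\le G^2 .
\]
We count queries. Let $\partial f$ be the Clarke subdifferential, and let $\partial_\delta f(x)$ be the convex hull of the sets $\partial f(y)$ with $\norm{y-x}\le\delta$ \citep{Goldstein}. Following \citet{ZhangLin}, we seek a \emph{$(\delta,\epsilon)$-stationary point}, meaning that
\begin{equation}\label{eq:goal}
\dist(0,\partial_\delta f(x))\le\epsilon .
\end{equation}

We call $f$ \emph{tame} if it is definable in an o-minimal structure on the real field. Examples include all functions built from finitely many arithmetic operations, maxima, exponentials and logarithms \citep{Wilkie}. A \emph{definable family} is a collection $\{f(a,\cdot)\}$ in which $f$ is jointly definable in $x$ and in a finite-dimensional parameter $a$. For instance, fix a ReLU or sigmoid network, a standard loss and a sample size. The training losses for all possible data sets then form one definable family, and backpropagation on a random example is unbiased almost everywhere \citep{BP}. Section~\ref{sec:local} removes the global Lipschitz assumption for such losses when their level sets are bounded.

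\subsection{Our contributions}

\paragraph{Momentum makes progress or finds witnesses}
Consider the curved valley $f(a,b)=|b-a^2|+\epsilon a$. Near its floor, no fixed direction descends throughout a ball of radius much larger than $\epsilon$. However, the field $v=(1,2a)$ has $\ip{v}{\nabla f}=\epsilon$ wherever the gradient exists. In Section~\ref{sec:components} we show that about $(G/\epsilon)^2$ steps of stochastic momentum compete with every such slowly turning field. Hence one of two things happens:
\begin{enumerate}[(a)]
\item the run decreases $f$ by a multiple of $\epsilon$ times its radius, or
\item some $2^d$ of its query points admit no slowly turning descent field.
\end{enumerate}
In case (b) we say, borrowing the term of \citet{CDHS}, that the starting point is \emph{guilty} at that radius.

\paragraph{Guilt is rare}
Suppose that guilty points fill a long, steep curve. If $f$ is tame, we can choose the witnesses to move along with the curve. Their velocities then form exactly the descent field that they were supposed to exclude. In Section~\ref{sec:main} we combine this observation with an induction on dimension. It shows that a method which always moves at the largest successful radius makes only polylogarithmically many moves.

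\paragraph{The convex rate for tame functions}
Theorem~\ref{thm:main} reaches \eqref{eq:goal} with
\[
K\,\frac{G^2}{\epsilon^2}\,\mathrm{polylog}\Big(\frac{\Delta}{\delta\epsilon},\frac G\epsilon\Big)
\]
queries, where $K$ depends only on the definable family. In the network example, $K$ does not depend on the values of the data. No condition number or \L{}ojasiewicz exponent appears. Compared with the optimal worst-case bound $G^2\Delta/(\delta\epsilon^3)$, the factor $\Delta/(\delta\epsilon)$ moves inside a logarithm. Section~\ref{sec:consequences} shows that this is optimal up to logarithms. It also obtains the same rate for getting close to a point with a small Clarke subgradient.

\subsection{Related work}

\citet{DDKL} prove that the limit points of the stochastic subgradient method on a tame function are critical, without a rate. Convergence rates derived from the Kurdyka--\L{}ojasiewicz inequality \citep{Kurdyka} depend on its exponent, and their stochastic versions assume smoothness \citep{Fatkhullin}. With exact subgradients, \citet{LaiSong} and \citet{CS} use Lipschitz stratifications to analyze the subgradient method; the latter obtain rates that depend on the strata. Also with exact subgradients, \citet{DavisJiang} and \citet{KongLewis} search over Goldstein radii and obtain fast local convergence near suitably regular minimizers. Our guarantee is global, allows noise and needs no regularity beyond tameness. We know of no published bound below $\delta^{-1}\epsilon^{-3}$ in this generality.

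We use several existing ideas. The inner loop is the online-to-non-convex conversion of \citet{CMO}, with gradient clipping. We analyze it with the dynamic regret bound of \citet{Zinkevich}; \citet{Ahn} also connect momentum with dynamic regret. Lipschitz vector fields adapted to a tame set go back to \citet{Mostowski}. We construct ours differently, by combining the selection theorem of \citet{FS} with differentiation along a definable curve of worst-case points. The second step resembles the proof of the \L{}ojasiewicz inequality by \citet{Kurdyka}. Slope thresholds that drift with the scale appear in trapping algorithms \citep{BM}. The new parts are this construction of descent fields and the count in Lemma~\ref{lem:count}.

\subsection{Preliminaries and notation}\label{sec:prelim}

We write $\norm\cdot$ for the Euclidean norm, $\mathbb B$ for the closed unit ball of $\R^d$, and $\hat x=(x,f(x))\in\R^{d+1}$. We use the following standard facts about o-minimal structures \citep{vdD,vdDM}.
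\begin{enumerate}[(O1)]
\item Sets described by first-order formulas in definable sets are definable. A definable family of nonempty sets has a definable choice function.
\item For every definable family of functions on intervals there is a $K$ such that each member is $C^1$ and monotone on each of at most $K$ open intervals, which cover all but finitely many points of its domain.
\item A nonempty definable set $S$ satisfies $\dim(\overline S\setminus S)<\dim S$. Definable injections preserve dimension. A definable subset of $\R^m$ with empty interior has dimension less than $m$. The zero-dimensional members of a definable family are finite sets of bounded size.
\item The members of a definable family can be partitioned into boundedly many $C^1$ cells, which again form definable families.
\end{enumerate}

We need two further results. The first is Theorem~1.1 of \citet{FS}, specialized to $\R^d$.

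\medskip\noindent\textbf{Finiteness principle.} \emph{There is a constant $\gamma=\gamma(d)$ with the following property. Assign a nonempty compact convex set $\mathcal K(y)\subset\R^d$ to each point $y$ of a metric space. If every subset with at most $2^d$ points has a $\lambda$-Lipschitz selection $v(y)\in\mathcal K(y)$, then the whole space has a $\gamma\lambda$-Lipschitz selection.}

\medskip\noindent The second follows from Theorem~3.4 of \citet{Pinelis}. If $\xi_1,\dots,\xi_T$ are martingale differences in a Euclidean space, with $\norm{\xi_i}\le b$ and $\sum_i\E[\norm{\xi_i}^2\mid\text{past}]\le V$, then
\begin{equation}\label{eq:bernstein}
\Pr\Big(\max_{t\le T}\Big\|\sum_{i\le t}\xi_i\Big\|\ge s\Big)\le2\exp\Big(-\frac{s^2}{2V+2bs/3}\Big).
\end{equation}

\paragraph{Normalization}
We assume $\epsilon\le G$, since otherwise every point satisfies \eqref{eq:goal}. In the algorithms and their analysis we multiply $f$, the oracle, $G$ and $\Delta$ by $4/\epsilon$. The target accuracy is then $4$, and $G\ge4$. The positive multiples of a definable family again form a definable family, which we denote by $\F$. Given a failure probability $\theta\in(0,1/2)$, set
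\begin{equation}\label{eq:params}
\begin{gathered}
J=\lceil\log_2(2+\Delta/\delta)\rceil,\qquad \alpha=\frac1{100J},\qquad
\theta'=\frac{\theta}{2^J(J+1)},\qquad T=\Big\lceil\frac{144G^2}{\alpha^2}\log\frac1{\theta'}\Big\rceil,\\
r_j=2^j\delta\quad\text{and}\quad \nu_j=3-100\alpha j\quad\text{for }0\le j\le J,\qquad Q=J+\log T .
\end{gathered}
\end{equation}
Thus $r_J>\Delta$, and the thresholds $\nu_j$ fall from $3$ to $2$ as the radius grows. The letter $K$, with or without subscripts, denotes constants that depend only on the definable families in question, and never on the numbers in \eqref{eq:params}.

\section{Algorithm components}\label{sec:components}

Section~\ref{sec:monitor} describes a run of momentum and what its failure proves. It applies to every Lipschitz function. Section~\ref{sec:arcs} uses tameness to limit where such failures can occur.

\subsection{Momentum as a monitor}\label{sec:monitor}

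Algorithm~\ref{alg:trial} is stochastic gradient descent with momentum, with the momentum vector $m_t$ confined to the unit ball. The running sum $E_t$ estimates $f(x_t)-f(x)$, so no function values are needed.

\begin{algorithm}[ht]
\caption{\textsc{Momentum-Trial}$(x,j)$}\label{alg:trial}
\begin{algorithmic}[1]
\State $D\gets r_j/T$,\quad $\eta\gets1/(G\sqrt T)$,\quad $x_0\gets x$,\quad $m_1\gets0$,\quad $E_0\gets0$
\For{$t=1,\dots,T$}
\State $y_t\gets x_{t-1}+D(s_tm_t+\zeta_t)$, with $s_t$ uniform in $[0,1]$ and $\zeta_t$ uniform in $\mathbb B$
\State $g_t\gets$ the oracle's answer at $y_t$, projected onto the ball of radius $G^2/\alpha$
\State $x_t\gets x_{t-1}+Dm_t$,\quad $E_t\gets E_{t-1}+D\ip{g_t}{m_t}$
\State $m_{t+1}\gets$ the projection of $m_t-\eta g_t$ onto $\mathbb B$
\EndFor
\State \Return the first $x_t$ with $E_t\le-\nu_jr_j$, or \NULL{} if there is none
\end{algorithmic}
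\end{algorithm}

\begin{proposition}\label{prop:trial}
For every $x$ and $j$, the following hold with probability at least $1-\theta'$.
\begin{enumerate}[(a)]
\item If the trial returns a point $x^+$, then $\norm{x^+-x}\le r_j$ and $f(x^+)\le f(x)-(\nu_j-3\alpha)r_j$.
\item If it returns \NULL, then $f$ is differentiable at every $y_t$, with $\norm{y_t-x}\le r_j$ and $\norm{\hat y_t-\hat x}\le5r_j$. Moreover, there are no vectors $v_1,\dots,v_T\in\mathbb B$ such that
\begin{equation}\label{eq:field}
\ip{v_t}{\nabla f(y_t)}\ge\nu_j+8\alpha\ \text{ for all }t,\qquad\sum_{t<T}\norm{v_{t+1}-v_t}\le5 .
\end{equation}
\end{enumerate}
\end{proposition}

The proof, in Section~\ref{app:trial}, is a regret calculation. To see how \eqref{eq:field} relates to convexity, let $f$ be convex with minimizer $x^\star$ and suppose $\norm{x-x^\star}\le r_j$. The vectors $v_t=(y_t-x^\star)/(2r_j)$ turn slowly, and $\ip{v_t}{\nabla f(y_t)}\ge(f(y_t)-f(x^\star))/(2r_j)$. A trial can therefore fail only if it visits a nearly optimal point.

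Part (b) involves $T$ points, and $T$ grows with the accuracy. To use tameness we need a certificate of bounded size. Put $N=2^d$. We call $x$ \emph{$j$-guilty} if there are points $y_1,\dots,y_N$ where $f$ is differentiable, not necessarily distinct and with $\norm{\hat y_i-\hat x}\le5r_j$, for which no vectors $v_1,\dots,v_N\in\mathbb B$ satisfy
\begin{equation}\label{eq:witness}
\ip{v_i}{\nabla f(y_i)}\ge\nu_j+8\alpha,\qquad
\norm{v_i-v_l}\le\frac{\norm{y_i-y_l}+r_j/T}{\gamma r_j}\qquad\text{for all }i,l .
\end{equation}
We call these points \emph{witnesses}. Guilt is a first-order condition in $x$, the parameter of $f$, and the real numbers $r_j$, $T$ and $\nu_j+8\alpha$.

\begin{corollary}\label{cor:guilty}
On the event of Proposition~\ref{prop:trial}, if the trial returns \NULL{} then $x$ is $j$-guilty.
\end{corollary}

\begin{proof}
Suppose that $x$ is not $j$-guilty. Give the set of query points the metric $\norm{y-y'}+D$ for $y\ne y'$, and let
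\[
\mathcal K(y)=\{v\in\mathbb B:\ip v{\nabla f(y)}\ge\nu_j+8\alpha\}.
\]
By \eqref{eq:witness}, these sets are nonempty, and any $N$ or fewer query points have a $1/(\gamma r_j)$-Lipschitz selection. The finiteness principle gives a $1/r_j$-Lipschitz selection $v$ on all of them. Since $\norm{y_{t+1}-y_t}\le4D$, the vectors $v_t=v(y_t)$ have total variation at most $5DT/r_j=5$. They satisfy \eqref{eq:field}, which is a contradiction.
\end{proof}

The algorithm never looks for the witnesses. They appear only in the analysis.

\subsection{Guilt does not persist along steep arcs}\label{sec:arcs}

For $A\ge1$, let $O_j(A)\subset\R^{d+1}$ be the set of points $q$ with $\norm{q-\hat x}\le Ar_j$ for some $j$-guilty $x$. The next lemma says that this set contains no long arc that is as steep as a successful move at radius $r_{j-1}$.

\begin{lemma}\label{lem:arc}
For every definable family $\mathcal C$ of $C^1$ arcs in $\R^{d+1}$ there is a constant $K_0=K_0(\F,\mathcal C)$ with the following property. Let $1\le j\le J$, let $\sigma=\nu_{j-1}-3\alpha$, and let $e=(e',1)\in\R^{d+1}$ with $\norm{e'}\le1/\sigma$. If an arc $q:[0,\ell]\to O_j(A)$ in $\mathcal C$ satisfies $\norm{\dot q(s)-e}\le5\alpha$ for all $s$, then
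\[
\ell\le K_0AQ\,r_j .
\]
\end{lemma}

\begin{proof}
Write $r=r_j$ and $D=r/T$. By (O1), we can choose witnesses $y_1(s),\dots,y_N(s)$ for a guilty point near $q(s)$, definably in $s$ and in all parameters. They satisfy
\[
\norm{\hat y_i(s)-q(s)}\le6Ar,\qquad\norm{y_i(s)-y_l(s)}\le10r .
\]
By (O2), every coordinate $\varphi$ of $\hat y_i-q$ and every coordinate $\psi$ of $y_i-y_l$ has at most $K$ monotone $C^1$ pieces. Integrating over each piece gives
\[
\int_0^\ell|\dot\varphi|\,ds\le12KAr,\qquad
\int_0^\ell\frac{|\dot\psi|}{|\psi|+D}\,ds\le2K\log(1+10T).
\]
We sum over coordinates and indices, and use $|\psi|\le\norm{y_i-y_l}$ and $1/\alpha=100J$. For a suitable $K_0$,
\[
\int_0^\ell\bigg(\frac1\alpha\sum_i\Big\|\frac{d\hat y_i}{ds}-\dot q\Big\|+3\gamma r\sum_{i,l}\frac{\norm{\dot y_i-\dot y_l}}{\norm{y_i-y_l}+D}\bigg)ds\le K_0AQ\,r .
\]

Suppose that $\ell>K_0AQr$. Then the integrand is less than $1$ at some $s$ where all the $\hat y_i$ are differentiable. At this $s$ we have $\norm{d\hat y_i/ds-e}\le6\alpha$. Since $f$ is differentiable at $y_i(s)$, the last coordinate of $d\hat y_i/ds$ is $\ip{\dot y_i}{\nabla f(y_i)}$. Hence
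\[
\norm{\dot y_i}\le\frac1\sigma+6\alpha,\qquad
\ip{\dot y_i}{\nabla f(y_i)}\ge1-6\alpha,\qquad
\norm{\dot y_i-\dot y_l}\le\frac{\norm{y_i-y_l}+D}{3\gamma r}.
\]
Let $v_i=\dot y_i/(1/\sigma+6\alpha)\in\mathbb B$. As $\sigma\le3$, these vectors satisfy the second condition in \eqref{eq:witness}. They also satisfy the first, because
\[
\ip{v_i}{\nabla f(y_i)}\ge\sigma\,\frac{1-6\alpha}{1+18\alpha}\ge\sigma-72\alpha=\nu_j+25\alpha .
\]
This contradicts the choice of the $y_i(s)$ as witnesses.
\end{proof}

\section{The convex rate without convexity}\label{sec:main}

Algorithm~\ref{alg:main} tries the radii from largest to smallest and moves as soon as a trial succeeds. It stores $O(1)$ vectors, and its parameters depend on neither $\F$ nor $d$.

\begin{algorithm}[ht]
\caption{\textsc{Guarded-Momentum}$(p_0)$}\label{alg:main}
\begin{algorithmic}[1]
\For{$k=0,1,2,\dots$}
\State Run \textsc{Momentum-Trial}$(p_k,j)$ for $j=J,J-1,\dots,0$, until one returns a point
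\If{all trials return \NULL} \Return $p_k$
\Else{} let $p_{k+1}$ be the returned point and $j_k$ the index of its trial
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

Suppose that the method makes $n$ moves and that all its trials behave as in Proposition~\ref{prop:trial}. Then for $0\le k<n$,
\begin{gather}
\norm{p_{k+1}-p_k}\le r_{j_k},\qquad f(p_k)-f(p_{k+1})\ge(\nu_{j_k}-3\alpha)r_{j_k}\ge r_{j_k},\label{eq:move}\\
p_k\text{ is $j$-guilty for every $j$ with }j_k<j\le J.\label{eq:allguilty}
\end{gather}
The following deterministic statement is the core of the paper.

\begin{lemma}\label{lem:count}
Let $f\in\F$ and $f(p_0)-\inf f\le\Delta$. Every sequence satisfying \eqref{eq:move} and \eqref{eq:allguilty} has $n\le K(\F)\,Q^{c_d}$, where $c_d=O(d^3)$ depends only on $d$.
\end{lemma}

A direct recursion over the radii would lose a factor at each of the $J$ scales. We instead count the moves made near a definable set, by induction on its dimension, and so lose a factor only $d$ times. The induction works with nearly flat sets. An \emph{$\alpha$-sheet of dimension $m$} is a set $\Xi(U)$, where $U$ is an open subset of an $m$-dimensional subspace $P\subset\R^{d+1}$, and $\Xi(u)=u+\xi(u)$ for a $C^1$ map $\xi:U\to P^\perp$ whose derivative has operator norm at most $\alpha$.

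\begin{lemma}\label{lem:sheets}
Let $\mathcal Z$ be a definable family of subsets of $\R^{d+1}$ of dimension at most $m$, where $1\le m\le d$. For every $\alpha\in(0,1)$, each $Z\in\mathcal Z$ is a union of at most $K\alpha^{-m(d+1-m)}$ sets, each of which is an $\alpha$-sheet of dimension $m$ or has dimension less than $m$. These sets, and the maps $\Xi$, belong to definable families that depend only on $\mathcal Z$.
\end{lemma}

This is a routine use of cell decomposition, and we prove it in Section~\ref{app:sheets}.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
For $0\le j\le J$, a \emph{$j$-slot} is an interval $[lr_j,(l+1)r_j)$ with $l\in\mathbb Z$. The slot of a pair $(k,j)$ is the $j$-slot that contains $f(p_k)$. We say that $(k,j)$ is \emph{$A$-close} to a set $Z\subset\R^{d+1}$ if
\[
j_k\le j\qquad\text{and}\qquad\dist(\hat p_k,Z)<Ar_j .
\]
Let $\N(Z,A)$ be the number of distinct slots of pairs that are $A$-close to $Z$. It is subadditive in $Z$. By \eqref{eq:move}, the pairs $(k,j_k)$ have distinct slots, so $n\le\N(\operatorname{graph}f,1)$. The graph has dimension $d$, so it suffices to prove the following.

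\medskip\noindent\textbf{Claim.} \emph{For every definable family $\mathcal Z$ of sets of dimension at most $m\le d$, there is a $K=K(\F,\mathcal Z)$ such that}
\[
\N(Z,A)\le KA^{m+1}Q^{c_m}\qquad\text{for all }Z\in\mathcal Z,\ A\ge1,
\]
\emph{where $c_0=1$ and $c_m=c_{m-1}+m+3+m(d+1-m)$.}
\medskip

If $m=0$, then $Z$ has boundedly many points, and each accounts for at most $2A+2$ slots for each $j$. Now let $m\ge1$. By Lemma~\ref{lem:sheets} and the induction hypothesis, it is enough to show that a single $\alpha$-sheet $Z=\Xi(U)$, taken from a fixed definable family, satisfies
\begin{equation}\label{eq:sheetbound}
\N(Z,A)\le KA^{m+1}Q^{c_{m-1}+m+3}.
\end{equation}
Let $\pi$ be the orthogonal projection onto the subspace $P$ of the sheet.

\emph{Step 1: a set of lower dimension.} For $1\le j\le J$, define
\[
W_j=\{u\in U:\Xi(u)\in O_j(A)\},\qquad Z_j'=\overline{\Xi(W_j)}\setminus\Xi(\intr W_j),\qquad Z'=\bigcup_jZ'_j,
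\]
where interiors are taken in $P$. By (O3), each $Z_j'$ has dimension less than $m$. By (O1), these sets belong to a fixed definable family, with $A$, $r_j$, $T$ and $\nu_j+8\alpha$ among its parameters. We record one property:
\begin{equation}\label{eq:ball}
q\in\Xi(W_j)\ \text{ and }\ \dist(q,Z')>2\rho\quad\Longrightarrow\quad\{u\in P:\norm{u-\pi q}\le\rho\}\subset W_j .
\end{equation}
Indeed, $q\notin Z'_j$ gives $\pi q\in\intr W_j$. Suppose that a segment of length at most $\rho$ from $\pi q$ first leaves $\intr W_j$ at $u^*$. Up to that point $\Xi$ is $2$-Lipschitz along the segment, so it has a limit $q^*$ with $\pi q^*=u^*$. Then $q^*\in Z'_j$ and $\norm{q^*-q}\le2\rho$, a contradiction.

\emph{Step 2: parent slots.} Let $K_0$ be the constant of Lemma~\ref{lem:arc} for the family of arcs $s\mapsto\Xi(u+sw)$, and put
\[
A'=(16K_0+20)AQ .
\]
Take a pair $(k,j)$ that is $A$-close to $Z$. Let $j^*$ be the least index in $[j,J]$ for which $(k,j^*)$ is $A'$-close to $Z'$, or $j^*=J$ if there is none. Call the slot of $(k,j^*)$ the \emph{parent} of $(k,j)$. The values $f(p_k)$ meet at most two $J$-slots, because $\Delta<r_J$. So there are at most $\N(Z',A')+2$ parents. If $j^*=j$, the slot of $(k,j)$ is its own parent. It remains to count the slots of pairs with $j^*>j$.

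\emph{Step 3: each parent has few children.} Let $(k,j)$ and $(k',j)$, with $k<k'$, be $A$-close to $Z$ and have the same parent, at level $j^*>j$. We show that
\begin{equation}\label{eq:spread}
h:=f(p_k)-f(p_{k'})<Ar_j/\alpha .
\end{equation}
Suppose not, and write $r=r_{j^*}$. Both values lie in one $j^*$-slot, so $h<r$. By \eqref{eq:move}, every move between $p_k$ and $p_{k'}$ therefore has index less than $j^*$. Summing \eqref{eq:move} over these moves gives $h\ge\sigma\norm{p_k-p_{k'}}$, where $\sigma=\nu_{j^*-1}-3\alpha\ge2$. Thus
\[
e:=(\hat p_k-\hat p_{k'})/h=(e',1)\qquad\text{with}\qquad\norm{e'}\le1/\sigma .
\]
Choose $q,q'\in Z$ within distance $Ar_j$ of $\hat p_k$ and $\hat p_{k'}$, respectively. Since \eqref{eq:spread} fails,
\[
\norm{(q-q')/h-e}\le2\alpha,\qquad\text{and hence}\qquad\norm{q-q'}\le1.2\,h .
\]

We have $j_k\le j<j^*$, so $p_k$ is $j^*$-guilty by \eqref{eq:allguilty}. Therefore $q\in\Xi(W_{j^*})$. The minimality of $j^*$ gives $\dist(\hat p_k,Z')\ge A'r/2$, so $\dist(q,Z')>A'r/4$. By \eqref{eq:ball}, $W_{j^*}$ contains the ball of radius $\rho=A'r/8$ around $\pi q$. This ball contains $\pi q'$, as $1.2\,h<\rho$, and $\xi$ is $\alpha$-Lipschitz on it. Hence $w=\pi(q-q')/h$ satisfies
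\[
\norm w\le1.2,\qquad\norm{w-(q-q')/h}\le1.2\,\alpha .
\]
The arc $s\mapsto\Xi(\pi q+sw)$, for $0\le s\le\rho/2$, lies in $O_{j^*}(A)$. Its velocity is within $1.2\,\alpha$ of $w$, and so within $5\alpha$ of $e$. Lemma~\ref{lem:arc} now gives $A'r/16\le K_0AQr$, contrary to the definition of $A'$. This proves \eqref{eq:spread}.

\emph{Step 4: the count.} By \eqref{eq:spread}, the pairs with a given parent and a given $j<j^*$ occupy at most $A/\alpha+2$ slots. Therefore
\[
\N(Z,A)\le\big(\N(Z',A')+2\big)\big(1+J(A/\alpha+2)\big).
\]
The induction hypothesis, applied to each $Z'_j$, gives $\N(Z',A')\le JK(A')^mQ^{c_{m-1}}$. Since $J\le Q$ and $1/\alpha\le100Q$, we obtain \eqref{eq:sheetbound}.
\end{proof}

We now return to the original scaling of $f$.

\begin{theorem}\label{thm:main}
For every family of functions on $\R^d$ that is definable in an o-minimal structure, there is a constant $K$ with the following property. Let $f$ be a $G$-Lipschitz member of the family with $f(p_0)-\inf f\le\Delta$, and let the oracle be unbiased with second moment at most $G^2$. Let $\delta>0$, $0<\epsilon\le G$ and $0<\theta<1/2$, and put
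\[
\Lambda=\log\Big(2+\frac\Delta{\delta\epsilon}\Big)+\log\frac G\epsilon+\log\frac1\theta .
\]
With probability at least $1-\theta$, Algorithm~\ref{alg:main} returns a $(\delta,\epsilon)$-stationary point $x$ with $f(x)\le f(p_0)$ after at most
\begin{equation}\label{eq:bound}
K\,\frac{G^2}{\epsilon^2}\,\Lambda^{c_d+4}
\end{equation}
queries, where $c_d=O(d^3)$.
\end{theorem}

\begin{proof}
We work in the normalization of Section~\ref{sec:prelim}. With probability at least $1-\theta$, all trials in the first $2^J$ iterations behave as in Proposition~\ref{prop:trial}. On this event each move decreases $f$ by at least $\delta$. So the method stops after $n\le\Delta/\delta<2^J$ moves, and $f(p_n)\le f(p_0)$.

Suppose that $\dist(0,\partial_\delta f(p_n))>4$, and let $v$ be the unit vector in the direction of the shortest element of $\partial_\delta f(p_n)$. The last trial, with $j=0$, queries points $y_t$ within distance $\delta$ of $p_n$. These satisfy $\ip v{\nabla f(y_t)}>4\ge\nu_0+8\alpha$. The constant sequence $v_t=v$ then satisfies \eqref{eq:field}, although the trial returned \NULL. This contradiction shows that $p_n$ is stationary.

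The number of queries is at most $(n+1)(J+1)T$. By Corollary~\ref{cor:guilty} and Lemma~\ref{lem:count}, $n\le KQ^{c_d}$. In the original scaling, $J\le Q=O(\Lambda)$ and $T=O(G^2\epsilon^{-2}\Lambda^3)$, which gives \eqref{eq:bound}.
\end{proof}

We add two remarks.
\begin{enumerate}[(1)]
\item Tameness enters only through Lemma~\ref{lem:count}. On an arbitrary Lipschitz function, the same proof gives the dimension-free bound $O\big(G^2\epsilon^{-2}(1+\Delta/\delta\epsilon)\Lambda^4\big)$. The method therefore also matches the optimal worst-case rate of \citet{CMO}, up to logarithms.
\item The decreasing thresholds $\nu_j$ are what make Lemma~\ref{lem:arc} applicable. Moves at small radii are slightly steeper than a larger trial requires, and this margin absorbs the errors of the geometric argument.
\end{enumerate}

\section{Consequences and optimality}\label{sec:consequences}

\subsection{Functions with bounded level sets}\label{sec:local}

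Suppose that $\{f\le f(p_0)\}$ lies within distance $R$ of $p_0$, that $\delta<R$, and that the Lipschitz and second moment bounds hold only within distance $3R$ of $p_0$. For unit vectors $u$, define $\phi(p_0+su)=p_0+\chi(s)u$, where
\[
\chi(s)=s\ \text{ for }0\le s\le2R,\qquad\chi(s)=3R-\frac{R^2}{s-R}\ \text{ for }s\ge2R .
\]
Then $\phi$ is a $1$-Lipschitz semialgebraic $C^1$ diffeomorphism from $\R^d$ onto the open ball of radius $3R$. The function $f\circ\phi$ satisfies the hypotheses of Theorem~\ref{thm:main}, with an oracle given by the chain rule. The output $x$ has $f(\phi(x))\le f(p_0)$, so $x=\phi(x)$ and $\norm{x-p_0}\le R$. Thus $f\circ\phi=f$ near the ball of radius $\delta$ around $x$, and $x$ is stationary for $f$. In particular, the theorem applies to network training with a nonnegative loss and weight decay.

\subsection{Stronger notions of stationarity}

Because the radius is so cheap, we can afford more than \eqref{eq:goal}. If $\nabla f$ is $L$-Lipschitz, a $(\epsilon/2L,\epsilon/2)$-stationary point has $\norm{\nabla f(x)}\le\epsilon$. Theorem~\ref{thm:main} finds it with $\widetilde O(G^2/\epsilon^2)$ queries, and $L$ and $\Delta$ enter only logarithmically.

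In the non-smooth case, one would like a point close to a point with a small subgradient. For general Lipschitz functions this takes exponentially many queries in high dimension \citep{KS}. For a fixed subanalytic function it can be done at the convex rate.

\begin{corollary}\label{cor:near}
Let $f$ be locally Lipschitz and subanalytic, with $\{f\le f(p_0)\}$ bounded, and let the oracle have locally bounded second moment. For all $\delta,\epsilon\in(0,1]$ with $\delta\epsilon$ small enough, Algorithm~\ref{alg:main} can be used to find, with probability at least $1-\theta$, a point within distance $\delta$ of some $y$ with $\dist(0,\partial f(y))\le\epsilon$. It uses $O_f\big(\epsilon^{-2}\log^{2c_d+8}(1/\delta\epsilon\theta)\big)$ queries.
\end{corollary}

\begin{proof}
The restriction of $f$ to a ball is globally subanalytic, and so definable in a polynomially bounded o-minimal structure \citep{vdDM}. For small $\tau>0$, let
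\[
\omega(\tau)=\sup\big\{\dist\big((x,g),\operatorname{graph}\partial f\big):f(x)\le f(p_0),\ g\in\partial_\tau f(x)\big\}.
\]
The map $\partial f$ is upper semicontinuous with compact convex values. Hence $\tau_i\to0$, $x_i\to x$ and $\partial_{\tau_i}f(x_i)\ni g_i\to g$ imply $g\in\partial f(x)$. By compactness, $\omega(\tau)\to0$ as $\tau\to0$. As $\omega$ is definable, $\omega(\tau)\le\tau^\kappa$ for some $\kappa>0$ and all small $\tau$. Take $\tau=\exp(-\log^2(1/\delta\epsilon))$, so that $\omega(\tau)<\delta\epsilon/2$ when $\delta\epsilon$ is small. A $(\tau,\epsilon/2)$-stationary point in the level set then has the required property, and Section~\ref{sec:local} finds one.
\end{proof}

\subsection{A matching lower bound}

The usual argument for noisy binary search shows that both the factor $G^2/\epsilon^2$ and one logarithm are necessary in \eqref{eq:bound}, even for convex functions.

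\begin{proposition}
Let $\epsilon\le G/2$ and $M=\lfloor\Delta/(6\delta\epsilon)\rfloor\ge4$. Any method that finds a $(\delta,\epsilon)$-stationary point with probability $2/3$ on every admissible instance of the form $f(x)=2\epsilon|x-a|$ needs $\Omega(G^2\epsilon^{-2}\log M)$ queries.
\end{proposition}

\begin{proof}
Let $p_0=0$, and let $a$ be uniform on $\{3\delta,6\delta,\dots,3M\delta\}$. The oracle returns $\pm G$, with mean $2\epsilon\operatorname{sign}(x-a)$. A stationary point lies within $\delta$ of $a$, and so identifies it. Each answer has Kullback--Leibler divergence at most $4\epsilon^2/G^2$ from a fair coin. After $n$ queries the mutual information with $a$ is therefore at most $4n\epsilon^2/G^2$. By Fano's inequality it must be at least $\frac23\log M-\log2$.
\end{proof}

\section{Discussion}

For any fixed tame model, neither non-convexity nor non-smoothness changes the exponent of stochastic optimization. In this asymptotic sense, the convex-like behavior that \citet{CDHS} observed on one network is the rule: momentum can be obstructed, but only polylogarithmically often.

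Unlike their guarantee, ours is not dimension-free. We give no explicit bound on $K$, and our proof, which handles $2^d$ witnesses at once, would give a very large one. The worst-case lower bounds show that some dependence on the size of the model is unavoidable. The theorem therefore determines the exponent, but does not predict running times for large networks, and we report no experiments. It also concerns stationarity, not local minimality. We do not know whether the power of the logarithm can be made independent of $d$, or which models admit a constant $K$ that is polynomial in their size.

\appendix
\part*{Supplementary material}

\section{Proofs from Section~\ref{sec:components}}

\subsection{Proof of Proposition~\ref{prop:trial}}\label{app:trial}

Write $r=r_j$, $\nu=\nu_j$ and $B=G^2/\alpha$. Since $m_1=0$ and $\norm{m_t}\le1$, all $x_t$ and $y_t$ lie within distance $r$ of $x$. Each $y_t$ has a density given the past. So, almost surely, $f$ is differentiable at $y_t$ and the oracle is unbiased there.

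\paragraph{Concentration}
Let $\E_t$ denote expectation given everything before iteration $t$, and let $\bar g_t=\E_t[g_t\mid y_t]$. Clipping gives $\norm{g_t}\le B$ and $\E_t\norm{g_t}^2\le G^2$. Its bias is
\begin{equation}\label{eq:bias}
\norm{\bar g_t-\nabla f(y_t)}\le G^2/B=\alpha .
\end{equation}
We apply \eqref{eq:bernstein} twice with $(b,V)=(2B,G^2T)$, and once with $(b,V)=(B^2,B^2G^2T)$. Except with probability $6\exp(-0.3\,\alpha^2T/G^2)\le\theta'$, we have for all $t\le T$
\begin{equation}\label{eq:good}
\Big\|\sum_{i\le t}(g_i-\bar g_i)\Big\|\le\alpha T,\qquad
\Big|\sum_{i\le t}\ip{g_i-\E_ig_i}{m_i}\Big|\le\alpha T,\qquad
\sum_{i\le T}\norm{g_i}^2\le2G^2T .
\end{equation}
We assume \eqref{eq:good} from now on.

\paragraph{The estimate of the decrease}
Let $\tilde f(z)=\E f(z+D\zeta)$, with $\zeta$ uniform in $\mathbb B$. Then $|\tilde f-f|\le GD\le\alpha r/2$. Integrating $\nabla\tilde f$ along the segment from $x_{i-1}$ to $x_i$ gives
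\[
\tilde f(x_i)-\tilde f(x_{i-1})=D\,\E_i\ip{\nabla f(y_i)}{m_i}.
\]
We sum over $i\le t$ and use \eqref{eq:bias}, \eqref{eq:good} and $DT=r$. This yields
\begin{equation}\label{eq:estimate}
\big|E_t-(f(x_t)-f(x))\big|\le3\alpha r\qquad\text{for all }t,
\end{equation}
which proves part (a).

\paragraph{Regret}
Let $u_1,\dots,u_T\in\mathbb B$ have total variation at most $5$. Projection is nonexpansive, so
\[
\ip{g_i}{m_i-u_i}\le\frac{\norm{m_i-u_i}^2-\norm{m_{i+1}-u_i}^2}{2\eta}+\frac\eta2\norm{g_i}^2 .
\]
Also $\norm{m_1-u_1}\le1$ and $\norm{m_{i+1}-u_{i+1}}^2-\norm{m_{i+1}-u_i}^2\le4\norm{u_{i+1}-u_i}$. Summing, we get for every $t\le T$
\begin{equation}\label{eq:regret}
\sum_{i\le t}\ip{g_i}{m_i-u_i}\le\frac{21}{2\eta}+\eta G^2T\le12G\sqrt T\le\alpha T .
\end{equation}
This holds pathwise, so the $u_i$ may depend on the whole run.

\paragraph{Part (b)}
Suppose that the trial returns \NULL. Taking $u_i=0$ in \eqref{eq:regret} shows that $-\nu r<E_t\le\alpha r$ for all $t$. By \eqref{eq:estimate} and $\norm{y_t-x_{t-1}}\le2D$, we have $|f(y_t)-f(x)|\le(3+4\alpha)r\le4r$. Hence $\norm{\hat y_t-\hat x}\le5r$.

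Now suppose that $v_1,\dots,v_T\in\mathbb B$ satisfy \eqref{eq:field}. Summation by parts and the first bound in \eqref{eq:good} give
\[
\Big|\sum_i\ip{g_i-\bar g_i}{v_i}\Big|\le\alpha T\Big(\norm{v_T}+\sum_{i<T}\norm{v_{i+1}-v_i}\Big)\le6\alpha T .
\]
Together with \eqref{eq:bias}, this shows that $\sum_i\ip{g_i}{v_i}\ge(\nu+\alpha)T$. Taking $u_i=-v_i$ in \eqref{eq:regret}, we find
\[
E_T=D\sum_i\ip{g_i}{m_i}\le D\big(\alpha T-(\nu+\alpha)T\big)=-\nu r .
\]
The trial would then have returned a point, which is a contradiction. \qed

\section{Proofs from Section~\ref{sec:main}}

\subsection{Proof of Lemma~\ref{lem:sheets}}\label{app:sheets}

By (O4), we may assume that $Z$ is a $C^1$ cell of dimension $m$, and in particular a $C^1$ manifold. The Grassmannian of $m$-dimensional subspaces of $\R^{d+1}$ is a compact manifold of dimension $m(d+1-m)$. It therefore contains $O_d(\alpha^{-m(d+1-m)})$ subspaces $P$ such that every $m$-dimensional subspace is the graph of a linear map $P\to P^\perp$ of norm at most $\alpha$, for at least one of them.

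For each such $P$, let $Z_P$ be the set of points of $Z$ whose tangent space is such a graph over $P$. The sets $Z_P$ cover $Z$. Write $Z_P$ in orthonormal coordinates whose first $m$ axes span $P$. These sets form one definable family, whose parameters are those of $Z$, the number $\alpha$ and the orthogonal change of coordinates. By (O4), each splits into boundedly many $C^1$ cells from fixed definable families.

Consider a cell of dimension $m$ in this partition. It is an open submanifold of $Z$, so it has the same tangent spaces. Its projection onto $P$ therefore has full rank, and the image has nonempty interior. A cell of dimension $m$ with this property is the graph of a $C^1$ map $\xi$ over an open subset of $P$. The definition of $Z_P$ bounds the derivative of $\xi$ by $\alpha$, so the cell is an $\alpha$-sheet. All other cells have dimension less than $m$. \qed

\end{document}
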